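\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\renewcommand{\Re}{\mathop{\rm Re}\nolimits}
\renewcommand{\Im}{\mathop{\rm Im}\nolimits}
\def\la{\langle}
\def\ra{\rangle}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\rr{{\bf r}}
\def\sv{{\bf s}}
\def\av{{\bf a}}
\def\one{{\bf 1}}
\def\cS{{\mathcal S}}
\def\cV{{\mathcal V}}
\def\cW{{\mathcal W}}
\def\cU{{\mathcal U}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}
\def\cO{{\mathcal O}}
\def\Op{{\rm Op}}

\begin{document}

\title[Atoms in crossed fields]{Absence of bound states for atoms in crossed magnetic and electric fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an atom with a fixed nucleus and any number of electrons has no bound states in perpendicular constant magnetic and electric fields of arbitrary nonzero strengths, and that its spectrum is purely absolutely continuous. The proof applies to decaying potentials which are invariant under rotations about the magnetic field, and requires neither smallness nor analyticity. For the planar operator $(D_x-By)^2+D_y^2+\epsilon x+V$ it gives the conjectured absence of embedded eigenvalues for all bounded radial short range potentials and for the Coulomb potential. We also show that, in time average, each electron leaves every bounded region, uniformly with respect to the initial state.
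\end{abstract}

\maketitle

\section{Introduction}

Let $d=2$ or $d=3$. We write $\rr=(x,y,z)$ and omit everything involving $z$ when $d=2$. A system of $N$ electrons in a magnetic field $B>0$ and a perpendicular electric field $\epsilon>0$ is described by the operator
\begin{equation}\label{H}
H=\sum_{j=1}^N\Bigl((D_{x_j}-By_j)^2+D_{y_j}^2+D_{z_j}^2+\epsilon x_j+V(\rr_j)\Bigr)+\sum_{i<j}W(\rr_i-\rr_j)
\end{equation}
in $L^2(\R^{dN})$, where $D=-i\partial$. Our assumption is the following.

\medskip
\noindent{\bf (A)} {\it Each of the potentials $U=V$ and $U=W$ has the form
$$U(\rr)=U_0(\rr)+\sum_k\frac{Z_k}{|\rr-\av_k|}.$$
The function $U_0$ is real, Lipschitz and invariant under the rotations of $(x,y)$, and $|U_0|+|\nabla U_0|\to0$ at infinity. The sum is finite, $Z_k\in\R$, and the points $\av_k$ lie on the $z$-axis. For $d=2$ the sum is absent.}
\medskip

The main example is an atom or an ion, $V=-Z/|\rr|$ and $W=1/|\rr|$ in $\R^3$. Linear molecules parallel to the magnetic field and central impurities in the plane are also included. We will see that $H$ is essentially self-adjoint on the Schwartz space $\cS$ and that $\sigma(H)=\R$. Thus any eigenvalue would be embedded.

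For $N=1$, $d=2$ it has been conjectured that an electric field, however weak, destroys all bound states of a decaying potential (see \cite{DP1}, \cite{DP2}, \cite{DKP}). Dimassi and Petkov \cite{DP2} showed that there are at most finitely many eigenvalues if $V$ has some regularity in $x$ and
\begin{equation}\label{dp}
|V(x,y)|\le C(1+|x|)^{-2-\delta}(1+|y|)^{-1-\delta},\quad\delta>0.
\end{equation}
Eigenvalues are known to be absent if $\epsilon+\partial_xV$ has a positive lower bound \cite{DP1}, if $\epsilon$ is large \cite{AK}, or if $V$ is supported in a strip $|y|\le\eta_0$ which is thin in terms of the size of $V$ \cite{DKP}. Other sufficient conditions are given in \cite{AT}, and a point impurity is treated in \cite{GM}. The difficult case is that of a well which traps classical trajectories. There are then resonances exponentially close to the real axis \cite{FK}, \cite{KY}, and one has to show that none of them lies on it. For $B=0$ the absence of bound states of atoms is a classical result; see Sigal \cite{Si} and, for general systems with Coulomb singularities, Herbst, M{\o}ller and Skibsted \cite{HMS}. In crossed fields, as far as we know, it has not been proved even for hydrogen. Set $P=\sum_jD_{x_j}$ and $\la t\ra=(1+|t|^2)^{1/2}$. Our main result is

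\begin{thm}\label{main}
Assume {\rm(A)}. Then for all $N\ge1$, $B>0$ and $\epsilon>0$ the operator $H$ has no eigenvalues. If moreover $\nabla V_0$ is Lipschitz, as it is for atoms, then
\begin{equation}\label{lap}
\sup_{E\in\C\setminus\R}\bigl\|\la P\ra^{-1}(H-E)^{-1}\la P\ra^{-1}\bigr\|<\infty,
\end{equation}
and the spectrum of $H$ is purely absolutely continuous.
\end{thm}

These conclusions persist when spin and the Pauli principle are taken into account, since the Zeeman term is constant in each spin sector. For one particle in the plane no regularity is needed: Theorem \ref{plane} proves the conjecture for every radial potential satisfying \eqref{dp}, and for the planar hydrogen atom. Theorem \ref{ion} describes the dynamics. The atom loses {\it all} its electrons, and their mean guiding center drifts with the free velocity. The symmetry in (A) is essential for our method. Apart from small perturbations (Remark \ref{stab}), we make no claim about potentials without it.

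The electric field breaks the rotational symmetry, so the variables do not separate. Instead we rotate $H$ by an imaginary angle. In a suitable gauge $H=K+\epsilon(c+c^*)$, where $K$ is the operator without electric field and $c^*$ is a creation operator built from the total pseudomomentum of \cite{AHS}. The angular momentum $L$ commutes with $K$ and is raised by $c^*$. Hence, formally,
$$e^{tL}He^{-tL}=K+\epsilon(e^tc^*+e^{-t}c).$$
The potentials are unchanged. A creation operator is bounded from below, so for large $t$ the term $e^tc^*$ dominates potentials of any size. This excludes eigenfunctions which belong to the domain of $e^{tL}$ for all $t>0$. Most of the work consists in proving that every eigenfunction has this property. For that we need an induction on $N$ which involves the non-self-adjoint rotated operators and is uniform in the complex spectral parameter.

The scheme of proving super-exponential decay and then excluding it is due to Froese and Herbst \cite{FH}, with weights in the position variables, and an induction over subsystems was used for Stark Hamiltonians in \cite{HMS}. Weights depending on the angular momentum appear, for another purpose, in \cite{CHSW}. The conjugate operator $P$ and the use of shifts to justify commutators come from \cite{DP1}, \cite{DP2}, and \eqref{lap} is obtained by a variant of Mourre's differential inequality \cite{M}. Section 2 contains the basic estimates and Section 3 the many-body argument. Eigenvalues are excluded in Section 4, and Section 5 deals with the resolvent and the dynamics.

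\section{Estimates for the rotated operator}

Scalar products are antilinear in the first argument. We fix an even $\chi\in C_0^\infty((-2,2);[0,1])$ equal to $1$ on $[-1,1]$, and we denote by $\one_{j,R}$ the characteristic function of $\{|\rr_j|\le R\}$.

A dilation reduces the problem to $B=1$ and preserves (A). We conjugate by $\exp\bigl(\frac i2\sum_j(x_j-\epsilon)y_j\bigr)$ and drop the constant $N\epsilon^2/4$. Then $P$ becomes $-Y$ and
$$H=K+\epsilon X,\qquad K=K_0+\cV+\cW,\qquad\cV=\sum_jV(\rr_j),\qquad\cW=\sum_{i<j}W(\rr_i-\rr_j),$$
where
$$X=\sum_j\Bigl(\frac{x_j}2-D_{y_j}\Bigr),\qquad Y=-\sum_j\Bigl(D_{x_j}+\frac{y_j}2\Bigr),$$
and $K_0$ is the sum of $N$ copies of $k_0=(D_x-y/2)^2+(D_y+x/2)^2+D_z^2$. Thus
$$K_0=\Lambda-L,\qquad\Lambda=\sum_j\Bigl(-\Delta_j+\frac{x_j^2+y_j^2}4\Bigr)\ge N,\qquad L=\sum_j(y_jD_{x_j}-x_jD_{y_j}).$$
The operator $L$ has spectrum $\Z$ and commutes with $\Lambda$, $\cV$ and $\cW$. With $c=(X-iY)/2$ we have
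\begin{equation}\label{ccr}
i[X,Y]=N,\qquad[c,c^*]=N/2,\qquad[L,c^*]=c^*,\qquad[L,c]=-c.
\end{equation}
Up to factors of modulus one, $e^{i\tau X}$ and $S_\tau=e^{i\tau Y}$ translate all particles by $\tau$ in the directions $y$ and $x$, respectively. Both groups commute with $K_0$ and $\cW$. For $\alpha,\beta\ge0$ introduce
$$H(\alpha,\beta)=K+\alpha X+i\beta Y=K+(\alpha+\beta)c^*+(\alpha-\beta)c.$$
Given $E\in\C$, we put
$$\lambda=\Re E,\qquad A=K_0+\alpha X-\lambda,\qquad\|v\|_s=\|\la A\ra^sv\|.$$
The group $e^{-itA}=e^{it\lambda}e^{-it\alpha X}e^{-itK_0}$ preserves $\cS$, so $\cS$ is a core for $A$. The norms $\|\cdot\|_s$ depend on $\alpha$ and $\lambda$, but {\it all constants in this section are independent of $E$}.

For $0<|t|\le1$, Mehler's formula shows that the kernel of $e^{-itk_0}$ has modulus
\begin{equation}\label{mehler}
(4\pi|\sin t|)^{-1}(4\pi|t|)^{-(d-2)/2}\le C|t|^{-d/2}.
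\end{equation}
Below $\sv$ stands for one of the variables $\rr_j$ or $\rr_i-\rr_j$, and $L^{p,q}$ are the Lorentz spaces.

\begin{lem}\label{kato}
Let $d=3$ and $g\in L^{3,\infty}(\R^3)$. Then, with $C$ independent of $\alpha$,
$$\|g(\sv)v\|^2\le C\|g\|_{L^{3,\infty}}^2\|v\|\,\|v\|_1,\quad v\in D(A).$$
\end{lem}

\begin{proof}
By \cite[Theorem 10.1]{KT}, a bounded family $J(t)$ of operators in $L^2(\R^3)$ with $\|J(t)J(s)^*\|_{L^1\to L^\infty}\le C|t-s|^{-3/2}$ maps $L^2$ boundedly into $L^2(\R_t;L^{6,2})$. This applies to $\one_{[0,1]}(t)e^{-itk_0}$. H\"older's inequality in Lorentz spaces gives, for every continuous path ${\bf b}(t)$,
$$\int_0^1\|g(\cdot+{\bf b}(t))e^{-itk_0}\phi\|^2dt\le C\|g\|_{L^{3,\infty}}^2\|\phi\|^2.$$
The factor $e^{-it\alpha X}$ only translates $g(\rr_j)$, and the evolution of the other particles commutes with the translated function. Hence
$$\int_0^1\|g(\sv)e^{-itA}v\|^2dt\le C\|g\|^2_{L^{3,\infty}}\|v\|^2$$
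for $\sv=\rr_j$. The case $\sv=\rr_i-\rr_j$ follows by passing to the variables $(\rr_i\pm\rr_j)/\sqrt2$, in which $K_0$ has the same form. For $v\in\cS$ apply
$$\|F(0)\|^2\le\frac2\tau\int_0^\tau\|F\|^2dt+2\tau\int_0^\tau\|F'\|^2dt$$
to $F(t)=g(\sv)e^{-itA}v$ with $\tau=\|v\|/\|v\|_1\le1$.
\end{proof}

Since $|\rr|^{-1}\in L^{3,\infty}(\R^3)$, any sum $\cU$ of some of the terms of $\cV+\cW$ satisfies
\begin{equation}\label{rel}
\|\cU v\|\le\tfrac12\|Av\|+C\|v\|.
\end{equation}
For $d=2$ this is trivial. So $A+\cU$ is self-adjoint on $D(A)$ with core $\cS$, and by interpolation and duality
\begin{equation}\label{equiv}
C^{-1}\|v\|_s\le\|\la A+\cU\ra^sv\|\le C\|v\|_s,\quad|s|\le1.
\end{equation}
The operator $H-\cV$ has spectrum $\R$, because conjugation by $S_\tau$ adds $\epsilon N\tau$ to it. It commutes with $e^{i\tau X}$, and $\cV e^{i\tau X}v\to0$ as $\tau\to\infty$ for $v\in\cS$. Therefore $\sigma(H)=\R$.

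A dyadic decomposition in $\la A\ra$ and Lemma \ref{kato} give $\||\sv-\av|^{-1}v\|\le C\|v\|_{2/3}$ for $d=3$. By the Heinz inequality, $\||\sv-\av|^{-3/4}v\|\le C\|v\|_{1/2}$. For $U=V,W$ and $0<\delta\le1$, define $U^\delta$ by mollifying $U_0$ at scale $\delta$ and multiplying each Coulomb term by $1-\chi(|\rr-\av_k|/\delta)$. Then $U^\delta$ tends to zero at infinity and $\partial^\kappa U^\delta=\cO(\delta^{-1-|\kappa|})$. Since $|\rr|^{-1}\le(2\delta)^{1/2}|\rr|^{-3/2}$ for $|\rr|\le2\delta$, in both dimensions
\begin{equation}\label{approx}
\|(U-U^\delta)(\sv)v\|_{-1/2}\le C\delta^{1/2}\|v\|_{1/2}.
\end{equation}
The constants in \eqref{rel}--\eqref{approx} do not depend on $\alpha$.

\begin{lem}\label{lower}
For $v\in\cS$ we have, with $C$ independent of $\alpha,\beta\ge0$,
\begin{align}
\|(H(\alpha,\beta)-E)v\|&\ge\Bigl(\tfrac12\sqrt{N\alpha\beta}-C\Bigr)\|v\|,\label{low1}\\
\|v\|_{1/2}&\le C\|(H(\alpha,\beta)-E)v\|_{-1/2}+C\|v\|.\label{low2}
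\end{align}
If $\alpha\beta\ge b>0$, then also
\begin{equation}\label{low3}
\|v\|_{1/2}\le C_b\|(H(\alpha,\beta)-\cV-E)v\|_{-1/2}.
\end{equation}
\end{lem}

\begin{proof}
Let $\mu=\Im E$. By \eqref{ccr},
$$\|(A+i(\beta Y-\mu))v\|^2=\|Av\|^2+\|(\beta Y-\mu)v\|^2+N\alpha\beta\|v\|^2.$$
Together with \eqref{rel} this proves \eqref{low1}. Next let $A'=A+\cW$ and $g(a)=a/\la a\ra$. We have $S_\tau^{-1}g(A')S_\tau=g(A'+N\alpha\tau)$. Differentiation at $\tau=0$ gives $2\Re(g(A')v,iYv)=N\alpha(v,\la A'\ra^{-3}v)$. Hence
$$\Re\bigl(g(A')v,(H(\alpha,\beta)-\cV-E)v\bigr)=(v,p(A')v),\qquad p(a)=\frac{a^2}{\la a\ra}+\frac{N\alpha\beta}{2\la a\ra^3}.$$
By \eqref{equiv}, the left side is at most $C\|v\|_{1/2}\|(H(\alpha,\beta)-\cV-E)v\|_{-1/2}$. For $\alpha\beta\ge b$ we have $p(a)\ge\la a\ra/C_b$, which gives \eqref{low3}. In general $p(a)\ge\la a\ra-1$. This gives \eqref{low2}, because $\|\cV v\|_{-1/2}\le C\delta^{1/2}\|v\|_{1/2}+C_\delta\|v\|$ by \eqref{approx}.
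\end{proof}

In the rest of this section $\alpha$ stays in a bounded set. An operator acting on some of the particles is identified with its tensor product with the identity. The kinetic energy is not controlled by $A$, and the next lemma takes the place of Rellich's theorem.

\begin{lem}\label{comp}
Let $\|v_n\|_{1/2}$ be bounded, where the norm is taken with parameters $\alpha_n,\lambda_n$. Suppose that $\cC v_n\to0$ for every compact operator $\cC$ in $L^2(\R^d_{\rr_j})$. Then $\one_{j,R}v_n\to0$ for all $R$.
\end{lem}

\begin{proof}
Let $R'=R+\sup\alpha_n$ and $\cC=\int_0^1e^{itk_0}\one_{j,R'}e^{-itk_0}dt$, with $k_0$ acting in $\rr_j$. Write $\cC^2$ as a double integral over $(t,s)$. By \eqref{mehler}, the part with $|t-s|\ge\delta$ is Hilbert--Schmidt in $L^2(\R^d)$, and the rest has norm at most $2\delta$. So the self-adjoint operator $\cC$ is compact. Since $\|(e^{-itA}-1)v\|^2\le2|t|\,\|v\|_{1/2}^2$, for $0<\tau\le1$ we get
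$$\|\one_{j,R}v_n\|^2\le C\tau+\frac2\tau\int_0^\tau\|\one_{j,R}e^{-itA}v_n\|^2dt\le C\tau+\frac2\tau(v_n,\cC v_n).$$
Let $n\to\infty$ and then $\tau\to0$.
\end{proof}

We write $\Op(p)=p(\rr,D)$ for the left quantization of a symbol which is bounded with all its derivatives, and we use the standard calculus \cite[Chapter 7]{DS}. The norm of $\Op(p)$ is bounded by a seminorm of $p$, that of $\Op(p)^*-\Op(\bar p)$ by a seminorm of $\nabla p$, and that of $\Op(p)\Op(q)-\Op(pq)$ by a product of seminorms of $\nabla p$ and $\nabla q$. A family $q_h$, $0<h\le1$, will be called {\it slow} if $q_h=\cO(1)$ and $\partial^\kappa q_h=\cO(h)$ for all $|\kappa|\ge1$. In that case $[X,\Op(q_h)]$ and $[Y,\Op(q_h)]$ are $\cO(h)$.

\begin{lem}\label{slow}
There is $\gamma_0\in(0,1]$ with the following property. Let $Q=\Op(q_h)$, where $q_h$ is slow and $[K_0,Q]=\cO(1)$. Then $Q$ is uniformly bounded in the norms $\|\cdot\|_s$, $|s|\le1$, and
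$$\|[\cV+\cW,Q]v\|_{-1/2}\le Ch^{\gamma_0}\|v\|_{1/2}.$$
\end{lem}

\begin{proof}
Since $[A,Q]=\cO(1)$, both $Q$ and $Q^*$ are uniformly bounded for $s=1$. The first assertion follows by duality and interpolation. The calculus gives $[U^\delta(\sv),Q]=\cO(h\delta^{-n_0})$ for some fixed $n_0\ge1$. By \eqref{approx}, the norm to be estimated is $\cO(\delta^{1/2}+h\delta^{-n_0})$. Take $\delta=h^{1/(2n_0)}$.
\end{proof}

We turn to the commutator
$$\cB=i[H,Y]=\epsilon N+\sum_j(\partial_xV)(\rr_j).$$
With the constants $Z_k$ and the points $\av_k$ of the potential $V$, define $\omega,\omega_\delta\ge0$ by
$$\omega^2=\sum_j|\nabla V_0(\rr_j)|+\sum_{j,k}\frac{|Z_k|}{|\rr_j-\av_k|^2},\qquad\omega_\delta^2=\sum_{j,k}\frac{|Z_k|}{|\rr_j-\av_k|^2}\one_{\{|\rr_j-\av_k|\le\delta\}}.$$
Then $|\cB-\epsilon N|\le\omega^2$, the function $\omega$ commutes with $L$, and $\|\omega v\|\le C\|v\|_1$. The group $S_\tau$ is strongly continuous on $D(A)$, since $S_\tau^{-1}AS_\tau=A+N\alpha\tau$. Consequently the identity
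\begin{equation}\label{shift}
(Hv',S_\tau v)-(v',S_\tau Hv)=\int_0^\tau(S_{s-\tau}v',\cB S_sv)\,ds
\end{equation}
extends from $\cS$ to $v,v'\in D(H)$, with an integrand continuous in $(s,\tau)$.

The singularity of $\omega$ is critical for Lemma \ref{kato}, because the $L^{3,\infty}$ norm of $|\rr|^{-1}\one_{\{|\rr|\le\delta\}}$ does not tend to zero with $\delta$. We recover smallness on approximate eigenfunctions from the fact that a particle moving fast along the magnetic field does not come back.

\begin{lem}\label{tip}
There is $\gamma>0$ such that for $0<\delta\le1$, $\lambda\in\R$ and $v\in D(A)$,
$$\|\omega_\delta v\|\le C\delta^\gamma\|v\|+C\delta^{-1}\|(H(\alpha,0)-\lambda)v\|.$$
\end{lem}

\begin{proof}
We may assume that $d=3$ and $v\in\cS$. Put $f=(H(\alpha,0)-\lambda)v$. Fix $j,k$, write $\rr_j-\av_k=\rr=(x,y,z)$, and let $b=|\rr|^{-1}\one_{\{|\rr|\le\delta\}}$. With $\zeta$ dual to $z$, the symbols
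$$\varphi=\chi(z/\zeta)(1-\chi(h\zeta)),\qquad g=\frac12(1-\chi(h\zeta))^2\int_0^{z/\zeta}\chi^2(s)\,ds$$
are slow, and $\zeta\partial_z\varphi$ and $\zeta\partial_zg$ are uniformly bounded with all derivatives. So Lemma \ref{slow} applies to $\Phi=\Op(\varphi)$ and $G=\Op(g)$. From $2\zeta\partial_zg=\varphi^2$ we get $i[A,G]=i[D_z^2,G]=\Phi^*\Phi+\cO(h)$. On the other hand, $|(v,[H(\alpha,0),G]v)|\le C\|v\|\|f\|$. Therefore
$$\|\Phi v\|^2\le Ch^{\gamma_0}\|v\|_1^2+C\|v\|\|f\|,$$
and Lemma \ref{kato} yields
$$\|b\Phi v\|\le C\|\Phi v\|^{1/2}\|v\|_1^{1/2}\le Ch^{\gamma_0/4}\|v\|_1+C\|f\|^{1/4}\|v\|_1^{3/4}.$$

For $|z|\le1$ we have $v=\Phi v+\chi(hD_z)v$. The operator $\chi(hD_z)$ is the convolution in $z$ with $\kappa_h=h^{-1}\kappa(\cdot/h)$, where $\kappa\in\cS(\R)$ is even. By the Cauchy--Schwarz inequality, $\|b\chi(hD_z)v\|\le C\|b_hv\|$ with $b_h^2=|\kappa_h|*_zb^2$. Let $\rho^2=x^2+y^2$. Since $\int b^2dz\le\pi\rho^{-1}\one_{\{\rho\le\delta\}}$, Young's inequality gives
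$$\|b_h\|_{L^3}^2\le\|\kappa_h\|_{L^{3/2}(\R)}\,\|\pi\rho^{-1}\one_{\{\rho\le\delta\}}\|_{L^{3/2}(\R^2)}=C(\delta/h)^{1/3}.$$
We apply Lemma \ref{kato} to $b_h$ and choose $h=\delta^{1/2}$. For some $\gamma\in(0,1/3]$ this gives
$$\|bv\|\le C\delta^\gamma\|v\|_1+C\|f\|^{1/4}\|v\|_1^{3/4}\le C\delta^\gamma\|v\|_1+C\delta^{-3\gamma}\|f\|.$$
Finally, $\|v\|_1\le C(\|v\|+\|f\|)$ by \eqref{equiv}.
\end{proof}

\section{Quasimodes and cluster decompositions}

Let $\Gamma=\{(\alpha,\beta):0\le\beta<\alpha\}$. By a {\it quasimode} we mean a sequence $v_n\in\cS$, bounded in $L^2$, together with points $(\alpha_n,\beta_n)$ in a compact subset of $\Gamma$ and arbitrary $E_n\in\C$, such that
$$\|(H(\alpha_n,\beta_n)-E_n)v_n\|_{-1/2}\to0.$$
The norms are taken with the parameters $\alpha_n$ and $\Re E_n$. By \eqref{low2}, $\|v_n\|_{1/2}$ is bounded. We say that the quasimode {\it escapes} if $\one_{j,R}v_n\to0$ for all $j$ and $R$. The statement on which the induction runs is

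\begin{thm}\label{esc}
Under the assumption {\rm(A)} every quasimode escapes. Equivalently, for every compact $\Gamma_0\subset\Gamma$ and all $R,\delta>0$ there is $C$ such that
\begin{equation}\label{ld}
\|\one_{j,R}v\|^2\le\delta\|v\|^2+C\|(H(\alpha,\beta)-E)v\|_{-1/2}^2
\end{equation}
for all $j$, $(\alpha,\beta)\in\Gamma_0$, $E\in\C$ and $v\in\cS$.
\end{thm}

Clearly \eqref{ld} implies the first assertion. Conversely, functions violating \eqref{ld} with $C=n$, normalized by $\|\one_{j,R}v_n\|=1$, form a quasimode which does not escape.

The proof will be completed in Section 4. Until then we fix $N$ and {\it assume that Theorem \ref{esc} holds for fewer than $N$ particles}. For $N=1$ this assumption is empty.

Let $I$ be a nonempty proper subset of $\{1,\dots,N\}$. Define $H^I(\alpha,\beta)$ by removing from $H(\alpha,\beta)$ the terms $V(\rr_j)$, $j\notin I$, and the interactions between $I$ and its complement.

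\begin{lem}\label{tensor}
For $j\in I$ the estimate \eqref{ld} holds with $H(\alpha,\beta)$ replaced by $H^I(\alpha,\beta)$.
\end{lem}

\begin{proof}
Let primes refer to the $N'$ particles outside $I$. Then $H^I(\alpha,\beta)=H_I+H'$, where $H_I$ is the operator $H(\alpha,\beta)$ of the particles in $I$ and
$$H'=K_0'+\cW'+\alpha X'+i\beta Y'.$$
We use the fact that a creation operator has a normal extension, which goes back to \cite{B}. Add a variable $q\in\R$, put $\sigma=(N'\alpha\beta)^{1/2}$, and consider
$$M_1=K_0'+\cW'+\alpha X'+\sigma q,\qquad M_2=\beta Y'+\sigma D_q.$$
The unitary groups of $M_1$ and $M_2$ commute. Indeed, $K_0'+\cW'$ commutes with the groups of $X'$ and $Y'$, and the phases in the Weyl relations cancel because $\alpha\beta[X',Y']+\sigma^2[q,D_q]=0$. So $M=M_1+iM_2$ is normal. The function $\Omega=\pi^{-1/4}e^{-q^2/2}$ satisfies $(q+iD_q)\Omega=0$. Hence for $v\in\cS$,
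$$(H_I+M-E)(v\otimes\Omega)=f\otimes\Omega,\qquad f=(H^I(\alpha,\beta)-E)v.$$
By the spectral theorem, $M$ is the multiplication by a complex function $\mu$ on some measure space. In this representation almost every value of $v\otimes\Omega$ is a Schwartz function of $(\rr_i)_{i\in I}$, since $v$ lies in the domain of all powers of the harmonic oscillator in these variables. We apply \eqref{ld} for $H_I$, with spectral parameter $E-\mu$, to each value and integrate. The result is
$$\|\one_{j,R}v\|^2\le\delta\|v\|^2+C\int\|\la A+\cW'+\sigma q\ra^{-1/2}f\|^2\,\Omega(q)^2dq.$$
Since $\la a+\sigma q\ra^{-1}\le2\la\sigma q\ra\la a\ra^{-1}$, the integral is at most $C\|f\|_{-1/2}^2$ by \eqref{equiv}.
\end{proof}

\begin{prop}\label{weak}
Every quasimode which tends weakly to zero escapes.
\end{prop}

\begin{proof}
We claim that for every nonempty $I\subset\{1,\dots,N\}$,
\begin{equation}\label{claim}
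\cC v_n\to0\quad\text{for every compact operator $\cC$ in the variables }(\rr_i)_{i\in I}.
\end{equation}
The case $I=\{j\}$ and Lemma \ref{comp} then give the proposition. For the full set, \eqref{claim} follows from the weak convergence. So let $I$ be a proper subset and suppose that \eqref{claim} holds for all larger sets.

Let $\xi_i$ be dual to $\rr_i$ and put
$$Q_h=\Op\Bigl(\prod_{i\in I}\chi(h^2\ell_i)\chi(h^2z_i)\Bigr),\qquad\ell_i=|\xi_i|^2+\frac{x_i^2+y_i^2}4.$$
This is a compact operator in the variables of $I$, its symbol is slow, and $Q_h,Q_h^*\to1$ strongly as $h\to0$. The functions $\ell_i$ Poisson commute with the symbol of $K_0$, and $|\xi_i|\le2/h$ on the support. It follows that $[K_0,Q_h]=\cO(h)$. By Lemma \ref{slow}, $\|Q_hv_n\|_{1/2}$ is uniformly bounded and
\begin{equation}\label{Qv}
\limsup_{n\to\infty}\|(H(\alpha_n,\beta_n)-E_n)Q_hv_n\|_{-1/2}\le Ch^{\gamma_0}.
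\end{equation}

Fix $h$, and let $i\in I$, $j\notin I$. By \eqref{claim} for $I\cup\{j\}$, Lemma \ref{comp} applies to $Q_hv_n$, so $\one_{j,R}Q_hv_n\to0$ for all $R$. Also $\|(1-\one_{i,R})Q_h\|\to0$ as $R\to\infty$, by compactness. Since $V^\delta$ and $W^\delta$ are bounded and tend to zero at infinity, we obtain
$$V^\delta(\rr_j)Q_hv_n\to0,\qquad W^\delta(\pm(\rr_i-\rr_j))Q_hv_n\to0$$
for every $\delta$. In view of \eqref{approx}, we may therefore replace $H$ by $H^I$ in \eqref{Qv}. Now Lemma \ref{tensor} shows that
$$\lim_{h\to0}\limsup_{n\to\infty}\|\one_{i,R}Q_hv_n\|=0\quad\text{for all }R.$$
For $\cC$ as in \eqref{claim}, write
$$\cC v_n=\cC(1-Q_h)v_n+\cC(1-\one_{i,R})Q_hv_n+\cC\one_{i,R}Q_hv_n.$$
Letting $n\to\infty$, then $h\to0$ and then $R\to\infty$, we get \eqref{claim}.
\end{proof}

We record a consequence of Lemma \ref{tip}. For an escaping quasimode with $\beta_n=0$ and $E_n\in\R$,
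\begin{equation}\label{om}
\|(H(\alpha_n,0)-E_n)v_n\|\to0\quad\Longrightarrow\quad\|\omega v_n\|\to0.
\end{equation}
Indeed, $\omega^2-\omega_\delta^2$ is a sum of bounded functions of the single variables $\rr_j$ which tend to zero at infinity. Hence $\limsup\|\omega v_n\|=\limsup\|\omega_\delta v_n\|\le C\delta^\gamma$.

Put $\cD_m=D(\Lambda)\cap\ker(L-m)$. The projection onto $\ker(L-m)$ preserves $\cS$, so Schwartz functions are dense in $\cD_m$ for the graph norm of $\Lambda$. By Hardy's inequality, $K$, $X$, $Y$ and $\omega$ are continuous from $\cD_m$ to $L^2$. Thus estimates involving these operators extend from $\cS$ to finite sums of elements of the spaces $\cD_m$.

\begin{cor}\label{large}
Let $\Gamma_0\subset\Gamma$ be compact, $E\in\C$ and $\delta>0$. There are $m_0$ and $C$ such that the following holds for $(\alpha,\beta)\in\Gamma_0$ and all finite sums $v=\sum_{m\ge m_0}v_m$, $v_m\in\cD_m$.

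{\rm(i)} If $\beta>0$ on $\Gamma_0$, then $\|v\|\le C\|(H(\alpha,\beta)-E)v\|$.

{\rm(ii)} If $\beta=0$ on $\Gamma_0$ and $E\in\R$, then $\|\omega v\|^2\le\delta\|v\|^2+C\|(H(\alpha,0)-E)v\|^2$.
\end{cor}

\begin{proof}
Otherwise there are Schwartz functions $v^n$ violating the estimate with $m_0=C=n$. Normalize them by $\|v^n\|=1$ in case (i) and by $\|\omega v^n\|=1$ in case (ii). In both cases $v^n$ is bounded, tends weakly to zero, and $(H(\alpha_n,\beta_n)-E)v^n\to0$ in $L^2$. By Proposition \ref{weak} it escapes. In case (ii) this contradicts \eqref{om}. In case (i) we get $\|\cV v^n\|_{-1/2}\to0$ from \eqref{approx}, which contradicts \eqref{low3}.
\end{proof}

\section{Absence of embedded eigenvalues}

After decomposition with respect to $L$, the eigenvalue equation becomes a three-term recurrence. We allow a small error in it, which will be useful for rough potentials. For a sequence $(u_m)$ set $[u]_m=\|u_{m-1}\|+\|u_m\|+\|u_{m+1}\|$.

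\begin{prop}\label{rec}
Let $\epsilon>0$, $E\in\C$, $u_m\in\cD_m$ for $m\ge1$, and $u_m=0$ for $m\le0$. Suppose that
$$e_m:=(K-E)u_m+\epsilon(c^*u_{m-1}+cu_{m+1})$$
satisfies $\|e_m\|\le o(m^{-1/2})[u]_m$ as $m\to+\infty$. Suppose also that
\begin{equation}\label{exp}
\sum_me^{2tm}\|u_m\|^2<\infty
\end{equation}
holds either for some $t>0$, or for $t=0$ with $E$ real. Then $u_m=0$ for all large $m$.
\end{prop}

\begin{proof}
Take the scalar product of $e_m$ with $u_m$. We have $K_0=\Lambda-m$ on $\cD_m$, and $c$, $c^*$, $\cV$, $\cW$ are bounded relative to $\Lambda^{1/2}$. Hence
$$\|\Lambda^{1/2}u_m\|^2\le m\|u_m\|^2+C\|\Lambda^{1/2}u_m\|[u]_m,$$
and so
\begin{equation}\label{energy}
\|cu_m\|+\|c^*u_m\|\le C\|\Lambda^{1/2}u_m\|\le Cm^{1/2}[u]_m.
\end{equation}

{\it Step 1. Weights and localization in $L$.} Assume \eqref{exp} for some $t\in[0,t_2]$. For $0<\eta\le1$ and an integer $n\ge1$ put
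$$f_m=t+\eta\Bigl(1-\frac{|m|}n\Bigr)_+,\qquad w=\sum_{m\ge1}w_m,\qquad w_m=e^{f_0+\dots+f_{m-1}}u_m.$$
Then $w\in L^2$. If $\|w\|$ stays bounded as $n\to\infty$, then \eqref{exp} holds for $t+\eta$, by monotone convergence. In Steps 1--3 the constants $C$ are independent of $n$, of $\eta$, and of $t$ in the range considered. We write $\cO(1)$ for quantities which are bounded as $n\to\infty$ with $t,\eta$ fixed. Any fixed finite set of components of $w$ contributes $\cO(1)$. Operators are applied to $w$ componentwise, and $f$ is the function of $L$ with values $f_m$.

We have $|f_m-f_{m-1}|\le2\eta/\la m\ra$, and \eqref{energy} holds for $w$ as well. In particular,
\begin{equation}\label{cw}
\|\la L\ra^{-1/2}cw\|+\|\la L\ra^{-1/2}c^*w\|\le C\|w\|.
\end{equation}
The recurrence takes the form
\begin{equation}\label{weq}
\bigl(K-E+\epsilon(\cosh f)X+i\epsilon(\sinh f)Y\bigr)w=r,
\end{equation}
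where $r_m=e^{f_0+\dots+f_{m-1}}e_m+\epsilon(e^{f_m}-e^{f_{m-1}})c^*w_{m-1}$ for $m\ge0$ and $r_m=0$ for $m<0$. By the assumption on $e_m$,
\begin{equation}\label{rest}
\|\la L\ra^{1/2}r\|^2\le C\eta^2\|w\|^2+\cO(1).
\end{equation}

Choose a real $\theta\in C_0^\infty((-1,1))$ with $\sum_{l\in\Z}\theta(s-l)^2=1$. For $l\ge2$ let $\theta_l$ be the function of $L$ with values $\theta_l(m)=\theta(\sqrt{\eta m_+}-l)$. Let $s_l$ be the value of $f_m$ at $m=\lfloor l^2/\eta\rfloor$, and set $\alpha_l=\epsilon\cosh s_l$, $\beta_l=\epsilon\sinh s_l$. The support of $\theta_l$ lies in an interval of length $4l/\eta$ on which $m$ is comparable to $l^2/\eta$. So for $m$ within distance one of it,
$$|\theta_l(m\pm1)-\theta_l(m)|+|f_m-s_l|\le C\eta^{1/2}\la m\ra^{-1/2}.$$
These intervals have bounded overlap, and \eqref{cw} gives
$$\sum_l\|\alpha_lX\theta_lw-\epsilon\theta_l(\cosh f)Xw\|^2+\sum_l\|\beta_lY\theta_lw-\epsilon\theta_l(\sinh f)Yw\|^2\le C\eta\|w\|^2.$$
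Since $\theta_l$ commutes with $K$, we deduce from \eqref{weq} and \eqref{rest} that
\begin{align}
\sum_l\|(H(\alpha_l,\beta_l)-E)\theta_lw\|^2&\le C\eta\|w\|^2+\cO(1),\label{fr1}\\
\sum_l\|(H(\alpha_l,0)-E)\theta_lw\|^2&\le C\eta\|w\|^2+C\|(\sinh f)Yw\|^2+\cO(1).\label{fr2}
\end{align}

{\it Step 2. The bound \eqref{exp} holds for some $t>0$.} Let $t=0$ and $E\in\R$. Now $0\le f\le\eta$ and $f_m=0$ for $|m|\ge n$, so $J=\|(\sinh f)^{1/2}Yw\|^2$ is finite. Apply Corollary \ref{large}(ii) with $\delta=\epsilon N/2$ to $\theta_lw$ for large $l$ and sum. Since $\omega$ commutes with $L$, \eqref{fr2} yields
\begin{equation}\label{s21}
\|\omega w\|^2\le\Bigl(\frac{\epsilon N}2+C\eta\Bigr)\|w\|^2+C\eta J+\cO(1).
\end{equation}
Next we use the identity
\begin{equation}\label{vir}
(\psi,\cB\psi)=2\Re((H-E)\psi,iY\psi)
\end{equation}
for the finite sum $\psi=\chi_\nu w$, where $\chi_\nu=\chi(L/\nu)$ and $\nu>n+2$. With $g=\cosh f-1\ge0$, the equation \eqref{weq} gives
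$$(H-E)\psi=\chi_\nu r+\epsilon[X,\chi_\nu]w-\epsilon gXw-i\epsilon(\sinh f)Yw.$$
Consider the contributions of these four terms to the right side of \eqref{vir}. The first is at most $C\eta\|w\|^2+\cO(1)$, by \eqref{cw} and \eqref{rest}. By \eqref{energy}, the second is at most $C\sum_{m\ge\nu-3}\|w_m\|^2$, which tends to zero as $\nu\to\infty$. Since $X=c^*+c$ and $iY=c^*-c$, the third equals
$$-2\epsilon\sum_m\bigl(g_{m+1}\|c^*w_m\|^2-g_{m-1}\|cw_m\|^2\bigr).$$
As $\|c^*w_m\|\ge\|cw_m\|$ and $|g_{m+1}-g_{m-1}|\le C\eta/\la m\ra$, this is at most $C\eta\|w\|^2$. The fourth equals $-2\epsilon J$. We use $\cB\ge\epsilon N-\omega^2$ and let $\nu\to\infty$. This gives
$$\epsilon N\|w\|^2+2\epsilon J\le\|\omega w\|^2+C\eta\|w\|^2+\cO(1).$$
Combined with \eqref{s21}, this shows that $\|w\|=\cO(1)$ if $\eta$ is small. So \eqref{exp} holds for $t=\eta$.

{\it Step 3. The bound \eqref{exp} holds for all $t$.} Suppose that it holds for $t_1>0$, and let $t_2>t_1$. For $t\in[t_1,t_2]$ the points $(\alpha_l,\beta_l)$ lie in a fixed compact subset of $\Gamma\cap\{\beta>0\}$. If \eqref{exp} holds for such a $t$, then Corollary \ref{large}(i) and \eqref{fr1} give
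$$\|w\|^2\le C\eta\|w\|^2+\cO(1).$$
Thus \eqref{exp} holds for $t+\eta$, with $\eta>0$ independent of $t\in[t_1,t_2]$. We reach $t_2$ in finitely many steps.

{\it Step 4. Conclusion.} Let $m_1\ge1$ be any integer such that $\|e_m\|\le\frac\epsilon{30}[u]_m$ for $m>m_1$. Put
$$v=\sum_{m\ge m_1}e^{t(m-m_1)}u_m,\qquad T=H(\epsilon\cosh t,\epsilon\sinh t)-E=K-E+\epsilon(e^tc^*+e^{-t}c).$$
For $m>m_1$ the $m$-th component of $Tv$ is $e^{t(m-m_1)}e_m$. The components with $m=m_1$ and $m=m_1-1$ are bounded for $t\ge0$, and the others vanish. Hence
$$\|Tv\|\le\frac\epsilon{10}e^t\|v\|+C$$
with $C$ independent of $t$. By Step 3 and \eqref{energy}, the partial sums of $v$ and their images under $T$ converge in $L^2$, so \eqref{low1} applies to $v$. For large $t$ it gives $\|Tv\|\ge\frac\epsilon5e^t\|v\|$. Therefore $\|u_{m_1}\|\le\|v\|\le Ce^{-t}$, and $u_{m_1}=0$.
\end{proof}

\begin{cor}\label{inj}
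Let $(\alpha,\beta)\in\Gamma$ and $E\in\C$. If $v\in L^2$ and $(H(\alpha,\beta)-E)v=0$ in $\cS'$, then $v=0$.
\end{cor}

\begin{proof}
Write $\alpha\pm\beta=\epsilon'e^{\pm t}$ with $\epsilon'>0$ and $t\ge0$. If $t=0$, we may assume that $E$ is real, by essential self-adjointness. The components $v_m\in\ker(L-m)$ of $v$ satisfy
\begin{equation}\label{three}
(\Lambda+\cV+\cW-m-E)v_m+\epsilon'(e^tc^*v_{m-1}+e^{-t}cv_{m+1})=0.
\end{equation}
The operator $\Lambda+\cV+\cW$ is semibounded and self-adjoint on $D(\Lambda)$, with core $\cS$ and form domain $D(\Lambda^{1/2})$. The last term in \eqref{three} belongs to the dual of $D(\Lambda^{1/2})$, so $v_m\in D(\Lambda^{1/2})$ for all $m$. Then this term is in $L^2$, and $v_m\in\cD_m$. Proposition \ref{rec}, applied with $\epsilon'$ to $u_m=e^{-tm}v_m$, $m\ge1$, shows that $v_m=0$ for large $m$. If $v_m=v_{m+1}=0$, then $c^*v_{m-1}=0$ by \eqref{three}. Since $\|c^*\phi\|^2\ge\frac N2\|\phi\|^2$, we get $v_{m-1}=0$. So all components vanish.
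\end{proof}

\noindent{\bf Proof of Theorem \ref{esc}.} By Proposition \ref{weak}, it suffices to show that every quasimode tends weakly to zero. Let $v$ be the weak limit of a subsequence. We may assume that $(\alpha_n,\beta_n)\to(\alpha,\beta)\in\Gamma$ and that $E_n$ has a limit $E$ in $\C\cup\{\infty\}$. For $\phi\in\cS$ we have $\|\phi\|_{1/2}=\cO(\la E_n\ra^{1/2})$, hence
$$((K+\alpha_nX-i\beta_nY)\phi,v_n)-E_n(\phi,v_n)=o(\la E_n\ra^{1/2}).$$
If $E=\infty$, division by $E_n$ gives $(\phi,v)=0$. Otherwise $(H(\alpha,\beta)-E)v=0$ in $\cS'$, and $v=0$ by Corollary \ref{inj}. This closes the induction on $N$.\qed

\medskip
All the results above now hold for every $N$. Corollary \ref{inj} with $(\alpha,\beta)=(\epsilon,0)$ is the first assertion of Theorem \ref{main}. Next we treat rough potentials in the plane.

\begin{thm}\label{plane}
Let $d=2$ and $V=V_0+V_1$, where $V_0$ is as in {\rm(A)}, $V_1$ is real, radial and measurable, and $|\rr|V_1$ is bounded and tends to zero at infinity. Let $B,\epsilon>0$ and $\lambda\in\R$. If $u\in L^2(\R^2)\cap H^1_{\rm loc}(\R^2)$ and
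$$\bigl((D_x-By)^2+D_y^2+\epsilon x+V\bigr)u=\lambda u,$$
then $u=0$. This applies to every real radial $V$ satisfying \eqref{dp}, and to $V=-Z/|\rr|$.
\end{thm}

\begin{proof}
We make the reduction of Section 2, with $N=1$ and $K=K_0+V_0$, and write $\rho=|\rr|$. The components of $u$ satisfy
\begin{equation}\label{pl}
(K-\lambda)u_m+\epsilon(c^*u_{m-1}+cu_{m+1})=-V_1u_m.
\end{equation}
By Sobolev's inequality $V_1u\in H^{-1}(\R^2)$, so $u_m\in D(\Lambda^{1/2})$ as in Corollary \ref{inj}. For $m\ne0$ we have $\|V_1u_m\|\le C\|\rho^{-1}u_m\|\le C\|\nabla u_m\|$, and therefore $u_m\in\cD_m$. For $m\ge1$, the scalar product of \eqref{pl} with $u_m$ gives
$$(u_m,K_0u_m)=\|\Lambda^{1/2}u_m\|^2-m\|u_m\|^2\le C\|\Lambda^{1/2}u_m\|[u]_m.$$
This implies first \eqref{energy} and then $(u_m,K_0u_m)\le Cm^{1/2}[u]_m^2$. Polar coordinates show that $K_0\ge(m/\rho-\rho/2)^2$ on $\cD_m$. For $\rho\le\sqrt m$ we have $m/\rho-\rho/2\ge m/(2\rho)$, hence
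$$\|\one_{\{\rho\le\sqrt m\}}V_1u_m\|\le Cm^{-3/4}[u]_m.$$
For $\rho\ge\sqrt m$ we have $V_1=o(m^{-1/2})$. Thus Proposition \ref{rec} applies to $(u_m)_{m\ge1}$, and $u_m=0$ for large $m$. As before, \eqref{pl} and the injectivity of $c^*$ give $u=0$. For the two examples take $V_0=0$ and $V_0=-Z/\la\rr\ra$, respectively.
\end{proof}

\section{Limiting absorption principle and ionization}

By Theorem \ref{esc} every quasimode escapes. So the proof of Corollary \ref{large}(ii) now works without the restriction $m\ge m_0$ and with varying real energies. It shows that for every $\delta>0$,
\begin{equation}\label{mourre}
\|\omega v\|^2\le\delta\|v\|^2+C_\delta\|(H-\lambda)v\|^2,\qquad\lambda\in\R,\ v\in D(H).
\end{equation}
Since $\cB\ge\epsilon N-\omega^2$, this is a strict Mourre estimate, uniform on the real line. The second commutator with $Y$ is too singular for the standard theory, and we use Lemma \ref{tip} in its place.

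\medskip
\noindent{\bf End of the proof of Theorem \ref{main}.} For small $\eta>0$ define $\cB_\eta$ by multiplying each Coulomb term of $\cB$ by $1-\chi(\eta^{-1/8}|\rr_j-\av_k|)$. Put $\delta=2\eta^{1/8}$. Then
$$|\cB_\eta-\epsilon N|\le\omega^2,\qquad|\cB-\cB_\eta|+\eta|\partial_\eta\cB_\eta|\le C\omega_\delta^2,$$
$$\|\cB_\eta\|\le C\eta^{-1/4},\qquad\|[\cB_\eta,S_\tau]\|\le C|\tau|\eta^{-3/8}.$$
The last bound uses that $\nabla V_0$ is Lipschitz. Let $\Im E>0$, $\lambda=\Re E$ and $T_\eta=H-E-i\eta\cB_\eta$. All constants below are independent of $E$. For $v\in D(H)$,
\begin{equation}\label{T1}
\|(H-\lambda)v\|\le\|(H-E)v\|\le\|T_\eta v\|+C\eta^{3/4}\|v\|.
\end{equation}
Also $-\Im(v,T_\eta v)\ge\eta(\epsilon N\|v\|^2-\|\omega v\|^2)$. By \eqref{mourre} and \eqref{T1} there is $\eta_0>0$ such that
\begin{equation}\label{T2}
\|v\|^2\le C\eta^{-1}|(v,T_\eta v)|+C\|T_\eta v\|^2,\quad0<\eta\le\eta_0.
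\end{equation}
The same estimates hold for $T_\eta^*$. So $T_\eta$ is invertible and $\|T_\eta^{-1}\|\le C/\eta$.

Let $\|\la Y\ra f\|\le1$ and set
$$v=T_\eta^{-1}f,\qquad v'=(T_\eta^*)^{-1}f,\qquad F(\eta)=(f,v)=(v',f),\qquad\Psi=1+|F(\eta)|.$$
From \eqref{T2}, \eqref{T1} and Lemma \ref{tip} we obtain successively
$$\|v\|^2\le C\eta^{-1}\Psi,\qquad\|(H-\lambda)v\|^2\le C\Psi,\qquad\|\omega_\delta v\|^2\le C(\eta^{\gamma/4-1}+\eta^{-1/4})\Psi,$$
and likewise for $v'$. For these $v,v'$ the left side of \eqref{shift} equals
$$(f,(S_\tau-1)v)-(v',(S_\tau-1)f)+i\eta(v',[\cB_\eta,S_\tau]v).$$
Dividing by $\tau$ and letting $\tau\to0$, we find
$$|(v',\cB v)|\le\|v\|+\|v'\|+C\eta^{5/8}\|v\|\|v'\|\le C\eta^{-1/2}\Psi.$$
Since $F'(\eta)=i(v',(\cB_\eta+\eta\partial_\eta\cB_\eta)v)$, it follows that
$$|F'(\eta)|\le|(v',\cB v)|+C\|\omega_\delta v\|\|\omega_\delta v'\|\le C(\eta^{-1/2}+\eta^{\gamma/4-1})(1+|F(\eta)|).$$
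The coefficient is integrable at zero and $|F(\eta_0)|\le C$. By Gronwall's lemma, $|F|\le C$ on $(0,\eta_0]$. As $\eta\to0$ we have $\|\eta\cB_\eta\|\to0$, so $F(\eta)\to(f,(H-E)^{-1}f)$. Polarization and passage to adjoints give \eqref{lap}. By Stone's formula, the spectral measure of each $f\in D(Y)$ has a bounded density. Since $D(Y)$ is dense, the spectrum is purely absolutely continuous.\qed

\medskip
The absence of eigenvalues alone would allow some electrons to remain bound while the others leave. The uniformity in the energy rules this out. In the next statement $H$ is the operator \eqref{H}, and $P/(NB)$ is the mean $y$-coordinate of the guiding centers.

\begin{thm}\label{ion}
Assume {\rm(A)}. Then for all $j$ and $R$,
$$\lim_{T\to\infty}\ \sup_{\|\psi\|=1}\ \frac1T\int_0^T\|\one_{j,R}e^{-itH}\psi\|^2dt=0.$$
Moreover, $e^{-iTH}$ preserves $D(P)$, and
$$\lim_{T\to\infty}\frac1T\bigl\|e^{iTH}Pe^{-iTH}-P+\epsilon NT\bigr\|=0.$$
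\end{thm}

\begin{proof}
We work in the setting of Section 2. Suppose that an operator $G$ satisfies $\|Gv\|^2\le a\|v\|^2+b\|(H-\lambda)v\|^2$ for all $\lambda\in\R$ and $v\in D(H)$. For $\psi\in D(H)$ apply this to $v=\int\chi(t/T)e^{it\lambda}e^{-itH}\psi\,dt$ and integrate in $\lambda$. Plancherel's theorem gives
\begin{equation}\label{time}
\int_{-T}^T\|Ge^{-itH}\psi\|^2dt\le C_\chi(aT+b/T)\|\psi\|^2.
\end{equation}
By \eqref{ld} and \eqref{mourre}, $a$ can be taken arbitrarily small for $G=\one_{j,R}$ and for $G=\omega$. This proves the first assertion. It also shows that the form $R_T=\int_0^Te^{itH}\cB e^{-itH}dt$ is bounded and that $\|R_T-\epsilon NT\|=o(T)$.

The estimate \eqref{time} also holds for $G=\omega S_s$, $|s|\le1$, with fixed $a,b$. We apply \eqref{shift} to two solutions of the Schr\"odinger equation and integrate in time. It follows that the operators $(i\tau)^{-1}(e^{iTH}S_\tau e^{-iTH}-S_\tau)$ are uniformly bounded for $0<|\tau|\le1$ and converge weakly to $R_T$ as $\tau\to0$. Hence $e^{-iTH}$ preserves $D(Y)$ and $e^{iTH}Ye^{-iTH}=Y+R_T$. Since $P$ corresponds to $-Y$, the proof is complete.
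\end{proof}

\begin{rem}\label{stab}
The absence of eigenvalues is stable under small perturbations which have neither symmetry nor decay. Let $\widetilde V$ be a real bounded Lipschitz function, and let $v$ be a normalized eigenfunction of $H+\sum_j\widetilde V(\rr_j)$ with eigenvalue $\lambda$. Then $\|(H-\lambda)v\|\le N\|\widetilde V\|_\infty$, and \eqref{shift} gives $|(v,\cB v)|\le N\|\partial_x\widetilde V\|_\infty$. This contradicts \eqref{mourre} when these two norms of $\widetilde V$ are smaller than a positive constant depending only on $H$.
\end{rem}

\end{document}
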